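\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\OG}{\mathsf{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Pfaffian classes of $\GL_{2n}(\Z)$ without compactification}
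\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Hu and Panzer proved that the Pfaffian forms of compact type give independent classes in the twisted compactly supported cohomology of the locally symmetric space of $\GL_{2n}(\Z)$, and that the symmetric algebra on these classes embeds as well. We give short proofs of both theorems. We obtain explicit compactly supported representatives by pulling back along a map which shrinks the short directions of a lattice, and their non-vanishing follows from dominated convergence. No compactification, cell decomposition or Hopf algebra is needed.
\end{abstract}

\section{Introduction}

Let $N=2n$ be even and let $\PP_N$ be the space of positive definite symmetric $N\times N$ matrices, with the action $X\mapsto h^\tp Xh$ of $\GL_N(\R)$. This paper concerns the closed forms
\begin{equation}\label{eq:forms}
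 \phi=\frac{\Pf(\td X\cdot X^{-1}\cdot\td X)}{\sqrt{\det X}}
 \qquad\text{and}\qquad
 \beta^{j}=\tr\big((X^{-1}\td X)^{j}\big).
\end{equation}
The $\beta^j$ are invariant. Since $\Pf(h^\tp Mh)=\det h\cdot\Pf M$, the \emph{Pfaffian form} $\phi$ is invariant up to the sign of $\det h$.

Put $\Gamma=\GL_N(\Z)$ and $L\PP_N=\PP_N/\R_{>0}$. An \emph{orientation form} is a smooth form $\omega$ on $\PP_N$ or $L\PP_N$ such that $h^*\omega=\det(h)\,\omega$ for all $h\in\Gamma$. `Compact support' will always mean compact modulo $\Gamma$. The compactly supported orientation forms on $\PP_N$ compute $H^\bullet_c(\PP_N/\Gamma;\ob)$, where $\ob$ is the orientation bundle. Integration gives the Poincar\'e duality
\begin{equation}\label{eq:PD}
 H^{d_N-k}(\Gamma;\R)=H^{d_N-k}(\PP_N/\Gamma;\R)\cong H_c^k(\PP_N/\Gamma;\ob)^\vee,
 \qquad d_N=\tfrac12N(N+1).
\end{equation}

\subsection{Classes of compact type}
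Define
\[
 \alpha=\beta^{4n-3}\wedge\phi\quad\text{if $n>1$},\qquad \alpha=\phi\quad\text{if $n=1$}.
\]
Following \cite{BHP}, let $\Omega_{nc}(2n-1)$ be the exterior algebra over $\Q$ on the symbols $\beta^{4k+1}$ with $1\le k<n-1$. The forms of \emph{compact type} are the elements of
\[
 \Omega_c[\phi](2n)=\Omega_{nc}(2n-1)\wedge\alpha ,
\]
where $\gamma\wedge\alpha$ is assigned genus $2n$ and degree $\deg\gamma+\deg\alpha+1$. The extra $1$ accounts for the scaling direction in $\PP_N=L\PP_N\times\R$. The main result on $\GL_{2n}(\Z)$ of Brown, Hu and Panzer is the following.

\begin{thm}[{\cite[Theorem~1.1]{BHP}}]\label{thm:main}
For every $n\geq1$, the form $\alpha$ determines a canonical class $[\alpha_c]\in H_c^{\deg\alpha+1}(\PP_N/\Gamma;\ob)$, and the map
\begin{equation}\label{eq:main}
 \Omega_c[\phi](2n)\otimes\R\longrightarrow H_c^\bullet(\PP_N/\Gamma;\ob),
 \qquad \gamma\wedge\alpha\mapsto[\gamma\wedge\alpha_c]
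\end{equation}
is injective. Under Poincar\'e duality, its image pairs perfectly with the image of $\Omega_{nc}(2n-1)\otimes\R$ in $H^\bullet(\PP_N/\Gamma;\R)$. For $n=1$, the class $[\alpha_c]$ generates $H^3_c(\PP_2/\Gamma;\ob)\cong\R$.
\end{thm}

The idea of our proof is as follows. Far out in $L\PP_N/\Gamma$, the successive minima of the lattice $(\Z^N,X)$ have a large gap, and the vectors below the gap span a distinguished subspace. We multiply lengths in this subspace by a cutoff function $\lambda$, which drops from $1$ to $0$ as the gap grows, and pull back $\alpha$ along the resulting map. Because $\alpha$ vanishes on block diagonal matrices, every term of the pullback contains a factor $\lambda$ or $\td\lambda$. The pullback therefore extends by zero to a closed form with compact support. As the cutoff recedes to infinity, these forms stay in one cohomology class and converge boundedly to $\alpha$. This lets us compute the duality pairing with $\alpha$ itself, and the answer is a volume.

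\subsection{The symmetric algebra}
The same representatives give a direct proof of the second theorem of \cite{BHP}. Write $\Omega_c[\phi]=\bigoplus_{n\ge1}\Omega_c[\phi](2n)$, and let $\Sym$ denote the free graded commutative algebra.

\begin{thm}[{\cite[Theorem~1.2]{BHP}}]\label{thm:sym}
The maps \eqref{eq:main} extend to an injective linear map
\[
 \Sym(\Omega_c[\phi])\otimes\R\longrightarrow
 \mathcal H=\bigoplus_{n\ge0}H_c^\bullet(\PP_{2n}/\GL_{2n}(\Z);\ob)
\]
which preserves genus and degree. Dually, $\bigoplus_{n\geq0}H^{d_{2n}-\bullet}(\GL_{2n}(\Z);\R)$ surjects onto the bigraded dual of $\Sym(\Omega_c[\phi])\otimes\R$.
\end{thm}

\subsection{Comments}
The proof of Theorem~\ref{thm:main} in \cite{BHP} follows Brown's treatment of odd rank \cite{Bro}, which is also the construction used in the recent paper \cite{BPP}. It compactifies $L\PP_N/\Gamma$ by iterated blow-ups of Voronoi cells, develops a de Rham theory with square root singularities on the resulting complex, and extends $\phi$ and the $\beta^{4k+1}$ to the boundary. Theorem~\ref{thm:sym} is then deduced from Borel--Serre duality, the Hopf algebra of Ash, Miller and Patzt \cite{AMP}, and the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems.

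We use none of these steps. Besides linear algebra and ordinary de Rham theory, we need three classical facts: Weyl's description of orthogonal invariants \cite{Wey}, Mahler's compactness criterion, and Minkowski's theorem that $L\PP_N/\Gamma$ has finite volume (see \cite[\S1]{Bor69} for the last two). In Appendix~\ref{sec:periods}, on which the proofs do not depend, we check that our class $[\alpha_c]$ is the one defined in \cite{BHP}. The results of \cite{BHP} on the odd graph complex are a separate matter and are not treated here.

Several ideas come from earlier work. Detecting the classes by factorising the volume form is the strategy of \cite{Bro,BHP}, with a precursor in Lee's announcement \cite{Lee}. The algebraic facts in \S\ref{sec:algebra} are known, and our proof of Lemma~\ref{lem:vol} is essentially that of \cite[Proposition~3.1]{BHP}. Franke \cite{Fra} showed by automorphic methods that vanishing on Levi subgroups governs which invariant forms come from compactly supported cohomology; see also \cite[\S3]{SV}. Rescaling along a flag is the geodesic action of Borel and Serre \cite{BS}, and the coordinates in \S\ref{sec:rescale} are those of their corners and of Borel's growth estimates \cite{Bor74}. Our flag is a simple substitute for the Stuhler--Grayson filtration \cite{Gra}, and cutting off along it is similar in spirit to the patched connections of Goresky and Pardon \cite{GP}. Finally, \S\ref{sec:sym} applies to differential forms the Hall product of Kapranov, Schiffmann and Vasserot \cite{KSV}, and Proposition~\ref{prop:shuffle} is modelled on the bialgebra identities of \cite{AMP,BCGP}.

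\section{Invariant forms on positive definite matrices}

Write $X=g^\tp g$, where $g$ depends smoothly on $X$ and $\det g>0$. Then $\theta=(g^\tp)^{-1}\cdot\td X\cdot g^{-1}$ is a symmetric matrix of one-forms. We have $X^{-1}\td X=g^{-1}\theta g$ and $\td X\cdot X^{-1}\cdot\td X=g^\tp\theta^2g$, so
\begin{equation}\label{eq:theta}
 \beta^j=\tr(\theta^j),\qquad \phi=\Pf(\theta^2).
\end{equation}
We give $\PP_N$ the invariant Riemannian metric $\sum_{i,j}\theta_{ij}\otimes\theta_{ij}$, and give $L\PP_N$ the metric of the hypersurface $\det X=1$.

The forms \eqref{eq:theta} are closed by Cartan's argument. The inversion $X\mapsto X^{-1}$ preserves the space of $k$-forms invariant under $\GL_N^+(\R)$, and acts on it by $(-1)^k$, as one sees at $X=I$. Since it commutes with $\td$, all such forms are closed.

\subsection{Block matrices and the volume form}\label{sec:algebra}

\begin{lemma}\label{lem:traces}
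Let $\theta$ be any symmetric $p\times p$ matrix of one-forms.
\begin{enumerate}
\item For $j\geq1$, we have $\tr(\theta^j)=0$ unless $j\equiv1\bmod 4$.
\item $\theta^{2p}=0$.
\item Replacing $\theta$ by $\theta+tI$, for a one-form $t$, changes neither $\theta^2$ nor $\tr(\theta^j)$ for $j>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cyclic shift of the factors multiplies $\tr(\theta^j)$ by $(-1)^{j-1}$, and transposition multiplies it by $(-1)^{j(j-1)/2}$. This gives (i). For (ii) we follow Rosset \cite{Ros}: the entries of $\theta^2$ commute and all its powers have trace zero, so $(\theta^2)^p=0$ by Newton's identities and the Cayley--Hamilton theorem. For (iii), note that $t$ anticommutes with $\theta$. Hence $(\theta+tI)^2=\theta^2$, and $\tr(\theta^{2k+1})$ changes by $t\wedge\tr(\theta^{2k})=0$.
\end{proof}

By (iii) and scale invariance, $\phi$ and $\beta^5,\beta^9,\ldots$ descend to $L\PP_N$. They have constant length there, since $\GL_N^+(\R)$ acts transitively by isometries.

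\begin{lemma}\label{lem:block}
The expression for $\alpha$ given by \eqref{eq:theta} vanishes whenever $\theta$ is block diagonal with two non-empty blocks.
\end{lemma}
\begin{proof}
If the blocks have odd size, then $\Pf(\theta^2)=0$. If they have even size, both have size at most $N-2$, and $\theta^{2N-3}=0$ by Lemma~\ref{lem:traces}(ii).
\end{proof}

\begin{lemma}\label{lem:vol}
The product $\beta^5\wedge\beta^9\wedge\ldots\wedge\beta^{4n-3}\wedge\phi$ is a non-zero constant multiple of the volume form of $L\PP_N$. For $n=1$ the product is just $\phi$.
\end{lemma}
\begin{proof}
We work on the tangent space to $\PP_N$ at $I$, where $\theta=\td X$. If $\theta$ is specialised to a direct sum of blocks $\left(\begin{smallmatrix}s_i&t_i\\t_i&0\end{smallmatrix}\right)$, then $\Pf(\theta^2)=\bigwedge_i s_i\wedge t_i$. Therefore $\phi\neq0$.

An element $h\in\OG_N(\R)$ multiplies $\phi$ by $\det h$, and multiplies the orientation of the tangent space by $(\det h)^{N+1}=\det h$. So the Hodge dual $\star\phi$ is $\OG_N(\R)$-invariant. Weyl's theorem says that the $\OG_N(\R)$-invariant linear forms on a tensor power of $\R^N$ are spanned by contractions of all indices in pairs. Hence $\star\phi$ is a polynomial in the traces $\tr(\theta^j)$. By Lemma~\ref{lem:traces} only $\beta^1,\beta^5,\ldots,\beta^{4n-3}$ can occur. Their degrees are odd and add up to $n(2n-1)=\deg\star\phi$, so $\star\phi$ is a multiple of their product. Since $\phi\wedge\star\phi\ne0$, the form in the statement is non-zero. It is $\GL_N^+(\R)$-invariant and has degree $d_N-1=\dim L\PP_N$.
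\end{proof}

\subsection{Rescaling along a flag}\label{sec:rescale}
Take $g=\diag(a_1,\ldots,a_N)\,U$, with $a_i>0$ and $U$ upper triangular unipotent (the Cholesky decomposition). The ratios $y_k=a_k/a_{k+1}$ and the entries $U_{ij}$, $i<j$, are global coordinates on $L\PP_N$. Since $\theta=\td g\,g^{-1}+(\td g\,g^{-1})^\tp$, we have
\begin{equation}\label{eq:frame}
 \tau_k:=\frac{\td y_k}{y_k}=\frac{\theta_{kk}-\theta_{k+1,k+1}}2,
 \qquad
 \theta_{ij}=y_i\cdots y_{j-1}\,(\td U\,U^{-1})_{ij}\quad(i<j).
\end{equation}
These one-forms are a coframe on $L\PP_N$ with constant inner products. Say that $\theta_{ij}$ \emph{crosses} $k$ if $i\le k<j$. By Lemma~\ref{lem:traces}(iii), $\alpha$ is an exterior polynomial with constant coefficients in the forms \eqref{eq:frame}. By Lemma~\ref{lem:block}, it becomes zero if we set to zero all $\theta_{ij}$ which cross a given $k$. In other words,
\begin{equation}\label{eq:cross}
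 \text{\emph{for each $1\le k<N$, every monomial of $\alpha$ has a factor which crosses $k$.}}
\end{equation}

\begin{proposition}\label{prop:rescale}
Let $\lambda_1,\ldots,\lambda_{N-1}$ be smooth functions with values in $[0,1]$ on an open subset of $L\PP_N$. Where all of them are positive, define
\begin{equation}\label{eq:local}
 F(y_1,\ldots,y_{N-1},U)=(\lambda_1y_1,\ldots,\lambda_{N-1}y_{N-1},U).
\end{equation}
Then the extension by zero of $F^*\alpha$ is smooth. Its length is at most $C(1+\max_k|\td\lambda_k|)^{N-1}$, where $C$ depends only on $N$. Smoothness also holds on $L\PP_N\times\R$ if the $\lambda_k$ depend smoothly on a real parameter.
\end{proposition}
\begin{proof}
By \eqref{eq:frame},
\begin{equation}\label{eq:subst}
 F^*\tau_k=\tau_k+\frac{\td\lambda_k}{\lambda_k},
 \qquad
 F^*\theta_{ij}=\lambda_i\cdots\lambda_{j-1}\,\theta_{ij}.
\end{equation}
A monomial of $\alpha$ contains $\tau_k$ at most once, and by \eqref{eq:cross} it acquires at least one factor $\lambda_k$. So the denominators cancel. Thus $F^*\alpha$ is a fixed polynomial in $\lambda_k,\td\lambda_k,\tau_k,\theta_{ij}$, and for each $k$ every term contains $\lambda_k$ or $\td\lambda_k$. This polynomial is smooth everywhere and satisfies the bound. A zero of $\lambda_k$ is a minimum, so $\td\lambda_k$ vanishes there too, and hence so does the polynomial.
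\end{proof}

\begin{example}
For $N=2$ and $u=U_{12}$, we find $\alpha=2\,\td y\wedge\td u$ and $F^*\alpha=2\,\td(\lambda y)\wedge\td u$. Here $u+\mathrm i/y$ is the usual coordinate on the upper half-plane, so the cusp is at $y=0$.
\end{example}

\section{Compactly supported classes}

\subsection{Short vectors}
A matrix $X\in\PP_N$ gives each $v\in\R^N$ the length $\sqrt{v^\tp Xv}$. The successive minimum $m_k(X)$ is the least $r$ such that the vectors in $\Z^N$ of length at most $r$ span a space of dimension at least $k$. The $m_k$ are continuous and $\Gamma$-invariant. Mahler's criterion says that a subset of $\PP_N/\Gamma$ is relatively compact if and only if $1/m_1$ and $m_N$ are bounded on it. Consequently, a subset of $L\PP_N/\Gamma$ is relatively compact if the \emph{gaps}
\[
 r_k=m_{k+1}/m_k\geq1\qquad(1\le k<N)
\]
are bounded on it.

If $r_k(X)>1$, the lattice vectors of length at most $m_k(X)$ span a subspace $W_k(X)\subset\R^N$ of dimension exactly $k$. These subspaces are nested. Each is locally constant on the open set $\{r_k>1\}$, because all lattice vectors outside it have length at least $m_{k+1}(X)$.

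\subsection{Cutting off the Pfaffian forms}

\begin{definition}
A \textbf{cutoff} is a tuple $\lambda=(\lambda_1,\ldots,\lambda_{N-1})$ of smooth $\Gamma$-invariant functions $L\PP_N\to[0,1]$ such that $\lambda_k=1$ where $r_k\le2$, and $\lambda_k=0$ where $r_k$ is sufficiently large.

Let $S_k(X)$ be the linear map which is multiplication by $\lambda_k(X)$ on $W_k(X)$ and the identity on its $X$-orthogonal complement. If $r_k(X)=1$, put $S_k(X)=I$. On the open set $V$ where all $\lambda_k$ are positive, define
\[
 F_\lambda(X)=S^\tp XS,\qquad S=S_1(X)\cdots S_{N-1}(X).
\]
Let $\alpha_\lambda$ be the form on $L\PP_N$ which equals $F_\lambda^*\alpha$ on $V$ and is zero elsewhere.
\end{definition}

The map $F_\lambda$ is defined purely in terms of the Euclidean lattice $(\Z^N,X)$, so it commutes with $\Gamma$. It also commutes with scaling.

\begin{proposition}\label{prop:cutoff}
For every cutoff $\lambda$, the following hold.
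\begin{enumerate}
\item $\alpha_\lambda$ is a smooth closed orientation form with compact support.
\item $|\alpha_\lambda|\le C(1+\max_k|\td\lambda_k|)^{N-1}$, and $\alpha_\lambda=\alpha$ on any open set where all $\lambda_k=1$.
\item The class of $\alpha_\lambda$ in $H^\bullet_c(L\PP_N/\Gamma;\ob)$ does not depend on $\lambda$.
\item The pullback of $\alpha_\lambda$ to the block diagonal matrices $\PP_p\times\PP_{N-p}$ is zero for $0<p<N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $X_0$. Choose a positively oriented basis $e_1,\ldots,e_N$ of $\R^N$ such that $W_k(X_0)=\langle e_1,\ldots,e_k\rangle$ whenever $r_k(X_0)>1$. Changing to this basis preserves $\alpha$ and the metric. Near $X_0$, these $W_k$ are constant, and $\lambda_k=1$ for the remaining $k$. The Cholesky decomposition is Gram--Schmidt orthogonalisation of the basis, so $S_k$ multiplies $a_1,\ldots,a_k$ by $\lambda_k$ and leaves $U$ and the other $a_i$ unchanged. Thus $F_\lambda$ is the map \eqref{eq:local} near $X_0$, and Proposition~\ref{prop:rescale} gives smoothness and (ii).

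We have $\td\alpha_\lambda=0$ on $V$ and outside $\overline V$, hence everywhere by continuity. Equivariance of $F_\lambda$ makes $\alpha_\lambda$ an orientation form. Its support is compact because the gaps are bounded on $V$. This proves (i).

Let $\lambda'$ be another cutoff. Take a smooth $\chi\colon\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. The same construction, applied to $(1-\chi(s))\lambda+\chi(s)\lambda'$, gives a smooth closed form $\widehat\alpha$ on $L\PP_N\times\R$. The gaps are bounded on its support. The homotopy formula
$\alpha_{\lambda'}-\alpha_\lambda=\td\int_0^1(\iota_{\partial/\partial s}\widehat\alpha)\,\td s$ proves (iii).

The block diagonal matrices are the fixed points of $I_p\oplus(-I_{N-p})\in\Gamma$. Hence $F_\lambda$ sends block diagonal matrices to block diagonal matrices, and (iv) follows from Lemma~\ref{lem:block}.
\end{proof}

\begin{lemma}\label{lem:exhaust}
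There are cutoffs $\lambda^T$, for $T\ge6$, such that $\lambda^T_k=1$ where $r_k\le T/3$, and $|\td\lambda^T_k|$ is bounded by a constant independent of $T$.
\end{lemma}
\begin{proof}
Let $\kappa(X,Y)\geq0$ be a smooth kernel on $L\PP_N$ which depends only on $\dist(X,Y)$, vanishes when this distance exceeds $1$, and has integral $1$ over $Y$. Put
\[
 \lambda_k^T(X)=\int_{r_k(Y)\le T}\kappa(X,Y)\,\td Y .
\]
This function is smooth and $\Gamma$-invariant. Its derivative is bounded by $\int|\td_X\kappa|\,\td Y$, which is a constant by homogeneity. If $X,Y$ have determinant $1$ and $\dist(X,Y)\le1$, then $e^{-1}X\le Y\le eX$, so $r_k(X)$ and $r_k(Y)$ differ by a factor of at most $e<3$. Hence $\lambda_k^T=1$ where $r_k\le T/3$, and $\lambda^T_k=0$ where $r_k\geq3T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The function $t=\log\det X$ identifies $\PP_N/\Gamma$ with $L\PP_N/\Gamma\times\R$. Choose a cutoff $\lambda$ and a compactly supported form $\rho=f(t)\,\td t$ with integral $1$, and set
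\begin{equation}\label{eq:alphac}
 \alpha_c=\alpha_\lambda\wedge\rho .
\end{equation}
By Proposition~\ref{prop:cutoff}(iii) and $H^1_c(\R)=\R$, the class $[\alpha_c]$ is independent of both choices.

Let $\gamma,\gamma'\in\Omega_{nc}(2n-1)\otimes\R$ have complementary degrees in this algebra. The Poincar\'e pairing of $[\gamma']$ with $[\gamma\wedge\alpha_c]$ can be computed with any of the cutoffs $\lambda^T$, so it equals
\begin{equation}\label{eq:limit}
 \lim_{T\to\infty}\int_{L\PP_N/\Gamma}\gamma'\wedge\gamma\wedge\alpha_{\lambda^T}
 =\int_{L\PP_N/\Gamma}\gamma'\wedge\gamma\wedge\alpha .
\end{equation}
The equality is dominated convergence. Indeed, $L\PP_N/\Gamma$ has finite volume and $\gamma'\wedge\gamma$ has constant length. By Proposition~\ref{prop:cutoff}(ii) and Lemma~\ref{lem:exhaust}, the forms $\alpha_{\lambda^T}$ are uniformly bounded and converge pointwise to $\alpha$.

By Lemma~\ref{lem:vol}, the right-hand side of \eqref{eq:limit} is a fixed non-zero constant times the coefficient of the top monomial of $\Omega_{nc}(2n-1)$ in $\gamma'\wedge\gamma$. This is a perfect pairing on an exterior algebra, which proves the injectivity of \eqref{eq:main} and the statement about duality. For $n=1$ we obtain $[\alpha_c]\ne0$, and $H^3_c(\PP_2/\Gamma;\ob)$ is one-dimensional by \eqref{eq:PD}. \qed

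\subsection{Sums over flags and proof of Theorem \ref{thm:sym}}\label{sec:sym}
Let $\omega_1,\ldots,\omega_r$ be compactly supported orientation forms on $\PP_{N_1},\ldots,\PP_{N_r}$, where the $N_i$ are positive and even with sum $N$. Consider flags
\[
 L\colon\quad 0=L_0\subset L_1\subset\ldots\subset L_r=\Z^N,
 \qquad G_i=L_i/L_{i-1}\cong\Z^{N_i}.
\]
Each $X\in\PP_N$ induces a metric $X_i$ on $G_i$, in which the length of the class of $v$ is the distance from $v$ to $L_{i-1}\otimes\R$. Choose bases of the $G_i$ which together lift to a positively oriented basis of $\Z^N$, and define
\[
 \xi_L=\omega_1(X_1)\wedge\ldots\wedge\omega_r(X_r),
 \qquad
 \omega_1*\cdots*\omega_r=\sum_L\xi_L .
\]
The form $\xi_L$ does not depend on the bases.

The group $\Gamma$ permutes the flags transitively. For the standard flag, $X=U^\tp(X_1\oplus\ldots\oplus X_r)U$ with $U$ block upper triangular and unipotent. If $X$ lies in the support of $\xi_L$, the stabiliser of $L$ can be used to move first the $X_i$, and then $U$, into fixed compact sets. So the support of $\xi_L$ is compact modulo this stabiliser. Since $\Gamma$ acts properly, the sum is locally finite and defines a compactly supported orientation form. It is multilinear and satisfies the Leibniz rule, so it induces a map $\mathcal H^{\otimes r}\to\mathcal H$ on classes of positive genus, which adds genera and degrees.

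In the other direction, let $N=M_1+\ldots+M_s$ with all $M_j$ positive and even. The block sum
\[
 b\colon\prod_{j=1}^s\PP_{M_j}/\GL_{M_j}(\Z)\longrightarrow\PP_N/\Gamma
\]
is proper by Mahler's criterion, since the first and last minima of an orthogonal sum are the least and the greatest minima of its summands. Using the K\"unneth formula, we define $\Delta_s\colon\mathcal H\to\mathcal H^{\otimes s}$ as the sum of the pullbacks $b^*$ over all such decompositions of $N$.

\begin{proposition}\label{prop:shuffle}
Let $x_1,\ldots,x_r$ be homogeneous classes in the images of the maps \eqref{eq:main}. Then $\Delta_s(x_1*\cdots*x_r)=0$ for $s>r$, and, with the Koszul signs,
\[
 \Delta_r(x_1*\cdots*x_r)=\sum_{\sigma\in\mathfrak S_r}\pm\,x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(r)} .
\]
\end{proposition}
\begin{proof}
Represent $x_i$ by a form $\omega_i=\gamma_i\wedge\alpha_c$ on $\PP_{N_i}$, with $\alpha_c$ as in \eqref{eq:alphac}. Translating $\rho$ rescales the support of $\omega_i$ without changing its class. We may therefore assume that
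\begin{equation}\label{eq:scales}
 m_{N_i}(X_i)<m_1(X_j)\qquad\text{whenever $i<j$, $X_i\in\operatorname{supp}\omega_i$ and $X_j\in\operatorname{supp}\omega_j$.}
\end{equation}
We determine the flags $L$ with $b^*\xi_L\neq0$. For such a flag, $\xi_L$ is non-zero at some point $X=Y_1\oplus\ldots\oplus Y_s$.

We claim that every $\varepsilon\in\Gamma$ which fixes $X$ preserves $L$. Suppose inductively that $\varepsilon L_{i-1}\subset L_{i-1}$, and let $j$ be minimal with $\varepsilon L_i\subset L_j$. If $j>i$, then $\varepsilon$ induces a non-zero homomorphism $G_i\to G_j$ which does not increase lengths. By \eqref{eq:scales} it kills all vectors of length at most $m_{N_i}(X_i)$. These span $G_i\otimes\Q$, which is a contradiction.

Apply the claim to the maps which change the sign of a single block $\Z^{M_j}$. Since $\Z^N/L_i$ is torsion-free, we get $L_i=\bigoplus_j(L_i\cap\Z^{M_j})$. Hence each $G_i$ is a direct sum of contributions from the $s$ blocks, and this sum is orthogonal for \emph{every} block diagonal $X$. If some $G_i$ had two non-zero summands, then $b^*\xi_L$ would vanish by Proposition~\ref{prop:cutoff}(iv). So each $G_i$ comes from a single block.

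Every block contributes to some $G_i$, so $s\le r$. If $s=r$, then $L$ is obtained by listing the blocks in an order $\pi$ with $M_{\pi(i)}=N_i$. Permuting blocks of even size preserves the orientation of $\Z^N$, so each such flag gives
\[
 b^*\xi_L=\omega_1(Y_{\pi(1)})\wedge\ldots\wedge\omega_r(Y_{\pi(r)}).
\]
As $(M_1,\ldots,M_r)$ varies, each $\pi\in\mathfrak S_r$ occurs exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Theorem~\ref{thm:main}, we may view $E=\Omega_c[\phi]\otimes\R$ as a subspace of $\mathcal H$. Define $\Psi\colon\Sym(E)\to\mathcal H$ by $\Psi(1)=1$ and
\[
 \Psi(x_1\cdots x_r)=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}\pm\,x_{\sigma(1)}*\cdots*x_{\sigma(r)} .
\]
Let $r\geq1$. By Proposition~\ref{prop:shuffle}, the map $\Delta_r\Psi$ vanishes on $\Sym^q(E)$ for $q<r$. On $\Sym^r(E)$ it is the symmetrisation map to $E^{\otimes r}\subset\mathcal H^{\otimes r}$, which is injective. Applying this to the longest non-zero component of an element of $\Sym(E)$ shows that $\Psi$ is injective. The dual statement follows from \eqref{eq:PD}.
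\end{proof}

\appendix
\section{Integrals over Voronoi cells}\label{sec:periods}

The locally finite homology of $L\PP_N/\Gamma$ with coefficients in $\ob$ is computed by the Voronoi cells which meet $L\PP_N$. The relative class attached to $\alpha$ in \cite[\S3.4]{BHP} is the one whose value on every such cellular cycle $z$ is $\int_z\alpha$. Our class $[\alpha_\lambda]$ takes the value $\int_z\alpha_{\lambda^T}$, for any $T$. There are finitely many cells modulo $\Gamma$, and each can be triangulated by finitely many simplices of the following kind. The next statement therefore shows that the two classes agree.

\begin{proposition}
Let $v_1,\ldots,v_p\in\Z^N$ span $\R^N$, where $p=\deg\alpha+1$. Let $\sigma$ be the open simplex in $L\PP_N$ parametrised by $X=\sum_ic_iv_iv_i^\tp$ with $c_i>0$. Then $\int_\sigma\alpha$ converges absolutely and equals $\lim_{T\to\infty}\int_\sigma\alpha_{\lambda^T}$.
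\end{proposition}
\begin{proof}
As for Feynman integrals, we split $\sigma$ into Hepp sectors. It suffices to treat the sector $c_1<\ldots<c_p=1$, with coordinates $x_i=\sqrt{c_i/c_{i+1}}\in(0,1)$. Run through $v_p,v_{p-1},\ldots,v_1$ and keep each vector which is not in the span of those kept so far. This gives a basis $v_{i_1},\ldots,v_{i_N}$ with $i_1<\ldots<i_N$. Put $t_j=c_{i_j}$, use the linear forms $v_{i_j}^\tp$ as coordinates on $\R^N$, and let $E_k$ be the span of the first $k$ coordinate vectors. Each $v_i$ is a combination of the $v_{i_j}$ with $i_j\ge i$. Hence, in these coordinates,
\begin{equation}\label{eq:sector}
 X\ge\diag(t_1,\ldots,t_N),\qquad\text{and every $X_{jk}/t_j$ is a polynomial in $x$.}
\end{equation}

The inequality gives $a_j^2\ge t_j$. Divide the Cholesky recursion
\[
 a_j^2U_{jk}=X_{jk}-\sum_{i<j}a_i^2U_{ij}U_{ik}\qquad(k\ge j)
\]
by $t_j$. Induction on $j$ shows that $a_j^2/t_j\geq 1$ and $U_{jk}$ are smooth on the closed cube $[0,1]^{p-1}$. So are the $y_k$, because $\sqrt{t_k/t_{k+1}}$ is a monomial in $x$.

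In the new coordinates the lattice is a subgroup of finite index in $\Z^N$. By \eqref{eq:sector}, its vectors outside $E_k$ have squared length at least $t_{k+1}$, and $m_{k+1}^2\le Bt_{k+1}$ for a constant $B\geq1$. If $r_k^2>B$, then $m_k^2<t_{k+1}$, and so $W_k=E_k$. For large $T$ this applies wherever $\lambda^T_k\neq1$. Thus, on the whole sector, $\alpha_{\lambda^T}$ is obtained from $\alpha$ by the substitution \eqref{eq:subst} in this one chart.

Since $y$ and $U$ are bounded on the sector, the $\td\lambda_k^T$ have uniformly bounded coefficients in the coframe $(\td y_k/y_k,\td U_{ij})$. By \eqref{eq:frame} and \eqref{eq:cross}, the coefficients of $\alpha$ and $\alpha_{\lambda^T}$ in that coframe are $O(y_1\cdots y_{N-1})$, uniformly in $T$. Their coefficients in the coframe $(\td y_k,\td U_{ij})$ are therefore uniformly bounded, and so are their pullbacks to the cube. Dominated convergence completes the proof.
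\end{proof}

\end{document}
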